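\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}
\def\D{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\Aut{\mathrm{Aut}}
\def\eps{\varepsilon}

\begin{document}

\title{Block-transitive almost simple automorphism groups of Steiner $3$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the problem, posed by Lan, Liu and Yin, of classifying the nontrivial Steiner $3$-designs on which an almost simple group acts block-transitively. The group is always $2$-transitive on points, and the design is a spherical geometry, an extended Netto triple system, the Witt design on $22$ points or a Suzuki--Tits inversive plane. In particular, this determines all block-transitive Steiner $3$-designs whose number of points is not a prime power.
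\end{abstract}

\section{Introduction}

A {\it Steiner $3$-design} $S(3,k,v)$ is a pair $\D=(\cP,\mathcal B)$, where $\cP$ is a set of $v$ {\it points} and $\mathcal B$ is a family of $k$-subsets, the {\it blocks}, such that each $3$-subset of $\cP$ lies in a unique block. It is {\it nontrivial} when $3<k<v$, and we consider no other designs. A {\it flag} is a point together with a block containing it. A group $G$ of permutations of $\cP$ preserving $\mathcal B$ is {\it block-transitive} or {\it flag-transitive} if it has a single orbit on blocks or on flags, respectively.

A block-transitive group of a Steiner $3$-design is primitive on points, by a theorem of Mann and Tuan \cite{MT}. Gan and Liu \cite{GL} showed that it is affine or almost simple. Lan, Liu and Yin \cite[Problem 1.1]{LLY1} then asked for the classification in the almost simple case. The following examples are known, where $T$ is the socle of $G$.
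\begin{itemize}
\item[(a)] The spherical geometry $S(3,q+1,q^m+1)$ with $q\ge3$ and $m\ge2$, whose blocks are the sublines over $\mathbb F_q$ of the projective line over $\mathbb F_{q^m}$. Here $T=PSL_2(q^m)$.
\item[(b)] The extended Netto triple system $S(3,4,q+1)$ with $q\equiv7\pmod{12}$, whose blocks are the images of $\{0,1,\zeta,\infty\}$ under $T=PSL_2(q)$, for a primitive sixth root of unity $\zeta$.
\item[(c)] The Witt design $S(3,6,22)$, with $T=M_{22}$.
\item[(d)] The Suzuki--Tits inversive plane $S(3,q+1,q^2+1)$ with $q=2^{2m+1}\ge8$ and $T=Sz(q)$.
\end{itemize}
Tang, Liu and Wang \cite{TLW} treated $PSL_n(q)$ acting on projective points. The other previous results that bear on the problem are collected below.

\begin{theorem}\label{known}
Let $G$ be an almost simple block-transitive group of a nontrivial Steiner $3$-design $\D$, with socle $T$.
\begin{itemize}
\item[\rm(i)] {\rm\cite{Hu}} If $G$ is flag-transitive, then $(\D,T)$ is as in {\rm(a)}, {\rm(b)} or {\rm(c)}.
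\item[\rm(ii)] {\rm\cite{LLY1}} If $T$ is alternating, then $v=10$ and $G$ is flag-transitive.
\item[\rm(iii)] {\rm\cite{LLY2,Lu}} If $T$ is of exceptional Lie type (the Tits group included), then either $(\D,T)$ is as in {\rm(d)}, or $T=G_2(q)$ with $q>10^5$ and point stabilizer $SL_3(q).2$ or $SU_3(q).2$.
\end{itemize}
\end{theorem}

This leaves the classical groups, the sporadic groups and the two families for $G_2(q)$, which the authors of \cite{LLY2} were unable to exclude. We settle all of them.

\begin{theorem}\label{main}
Let $G$ be an almost simple block-transitive group of a nontrivial Steiner $3$-design $\D$, with socle $T$. Then $(\D,T)$ is as in {\rm(a)}, {\rm(b)}, {\rm(c)} or {\rm(d)}. In particular, $G$ is $2$-transitive on points, and it is flag-transitive except in case {\rm(d)}.
\end{theorem}

A primitive affine group has prime power degree, so \cite{GL,MT} give the following consequence.

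\begin{corollary}
A nontrivial block-transitive Steiner $3$-design whose number of points is not a prime power is one of the designs {\rm(a)--(d)}.
\end{corollary}

The proof builds on the idea of \cite{GL}: a subgroup that stabilizes three points stabilizes a block, and this restricts both subdegrees and fixed points. The main new ingredient is a congruence modulo $k-2$, which shows that $k\le 2s+1$ for a common divisor $s$ of all nontrivial subdegrees. Our way of finding subgroups with several fixed points follows Saxl's work on flag-transitive linear spaces \cite{Sa}. We use the classification of finite simple groups through the known results on their maximal subgroups. Affine groups are not considered here.

\section{Notation and preliminaries}

We write $(m,n)$ for the greatest common divisor, and $n_p$ and $n_{p'}$ for the $p$-part and the $p'$-part of $n$. Notation for groups follows \cite{Atlas,KL}. Thus $L_n^+(q)=L_n(q)=PSL_n(q)$ and $L^-_n(q)=U_n(q)=PSU_n(q)$.

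In this section $G$ is a block-transitive group of a nontrivial $S(3,k,v)$, $\alpha$ is a point and $H=G_\alpha$. The numbers of blocks through two points, through one point and in total are
\[
\lambda_2=\frac{v-2}{k-2},\qquad r=\frac{(v-1)\lambda_2}{k-1},\qquad b=\frac{vr}{k}.
\]
Fisher's inequality for the derived design gives $\lambda_2\ge k-1$, whence $k<\sqrt v+2$. If $\lambda_2=k-1$, then the integrality of $b$ forces $k\mid12$, so that $v\in\{8,22,112\}$. Put
\[
s=\frac{v-1}{(v-1,k(k-1))},\qquad u=\frac{\lambda_2}{(\lambda_2,k(k-1))},\qquad w=su .
\]
Since $(v-1,\lambda_2)=1$, the integer $w$ is the numerator of $b/v$ in lowest terms.

\begin{lemma}\label{par}
The following hold.
\begin{itemize}
\item[\rm(i)] $k\le2s+1$ and $v\le4s^3+2s^2+1$.
\item[\rm(ii)] $(v-1)(v-2)\le wk(k-1)(k-2)<8s^4u$.
\item[\rm(iii)] $v\le w^2+1$. If $v\notin\{8,22,112\}$, then $b\ge v\sqrt{v-1}$.
\item[\rm(iv)] No odd prime divides both $v$ and $w$. If $4\mid v$, then $w$ is odd.
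\end{itemize}
\end{lemma}

\begin{proof}
There is a positive integer $m$ with $m(v-1)=sk(k-1)$. Modulo $k-2$ we have $v-1\equiv1$ and $k(k-1)\equiv2$, so $k-2$ divides $2s-m$. Also $v-1\ge(k-1)(k-2)+1>k(k-1)/2$, so $m<2s$. Hence $k-2\le2s-1$, and (i) follows from $v-1\le sk(k-1)$. Part (ii) follows from $b/v\le w$ and (i).

If $\lambda_2\ge k$, then $v-1\ge(k-1)^2$ and $w\ge b/v\ge(v-1)/(k-1)\ge\sqrt{v-1}$. If $\lambda_2=k-1$, then $w=7,7,37$ for $v=8,22,112$, respectively. This proves (iii). Finally, $w$ divides $(v-1)(v-2)$. If $4\mid v$, then $4\nmid\lambda_2$ while $k(k-1)$ is even, so $u$ is odd.
\end{proof}

The next lemma refines \cite[Lemma 2.8]{GL}; see also \cite[Section 2]{LLY2}. The group $L$ in it need not preserve the design.

\begin{lemma}\label{div}
Let $G\le L\le\mathrm{Sym}(\cP)$ and $A\le L_\alpha$.
\begin{itemize}
\item[\rm(i)] The size of each $H$-invariant subset of $\cP\setminus\{\alpha\}$ is divisible by $s$.
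\item[\rm(ii)] Each $G$-orbit on $3$-subsets is represented in every block and has size divisible by $b$. Each $H$-orbit on ordered pairs of distinct points of $\cP\setminus\{\alpha\}$ has size divisible by $w$.
\item[\rm(iii)] If $A$ stabilizes a $3$-subset, then $w$ divides $|L_\alpha:A|$. In particular, $w$ divides $|H|$.
\item[\rm(iv)] If $A$ fixes at least three points and $|N_{L_\alpha}(A):A|$ is even, then $2w$ divides $|L_\alpha:A|$.
\end{itemize}
\end{lemma}

\begin{proof}
An $H$-orbit of length $y$ in $\cP\setminus\{\alpha\}$ gives a $G$-orbit of $vy$ ordered pairs. Each block contains the same number $c$ of them, and $bc=\lambda_2vy$. Thus $(v-1)c=k(k-1)y$, which gives (i).

Similarly, a $G$-orbit on ordered or unordered triples has $bc$ members, where $c\geq1$ is the number of them in one block. Since $b\mid vy$ implies $w\mid y$, we obtain (ii). In (iii), the $L$-orbit of the $3$-subset is $G$-invariant and its size divides $v|L_\alpha:A|$.

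For (iv), choose $g\in N_{L_\alpha}(A)\setminus A$ with $g^2\in A$. Then $g$ fixes or interchanges two fixed points of $A$ other than $\alpha$, so (iii) applies to $A\langle g\rangle$.
\end{proof}

We also need a variant of \cite[Lemma 3.2]{GL} that covers involutions. It comes from applying the usual fixed point bound for linear spaces (see \cite{CS}) to a derived design.

\begin{lemma}\label{fix}
If a nonidentity element of $G$ fixes at least $v/\rho$ points, then $k<2\rho+2$.
\end{lemma}

\begin{proof}
Let the element $x$ fix $\gamma$ and move $\beta$. A block through $\beta$ and $\gamma$ with two further fixed points is $x$-invariant, so it contains $\beta^x$. Hence at most one of the $\lambda_2$ blocks through $\beta$ and $\gamma$ has this property, and it has at most $k-3$ further fixed points. Therefore $v/\rho\le1+(\lambda_2-1)+(k-3)<2\lambda_2<2v/(k-2)$.
\end{proof}

The following facts are essentially in \cite[Lemmas 2.5 and 2.7]{GL} and \cite{LLY2}. They go back to Camina and Gagen \cite{CG}.

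\begin{lemma}\label{three}
\begin{itemize}
\item[\rm(i)] Let $x\in G$ have order $3$. If $x$ fixes no point, then $k\mid v$. If $x$ fixes exactly one point, then $k$ or $k-1$ divides $v-1$.
\item[\rm(ii)] Suppose that $k\mid v$ and $G$ is not flag-transitive. Then $v\equiv k\equiv2\pmod4$, and the stabilizer of a block has two orbits of length $k/2$ on that block.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The blocks that contain a $3$-cycle of $x$ are $x$-invariant and partition the moved points. Each has $k$ or $k-1$ moved points, according to the residue of $k$ modulo $3$.

(ii) An orbit of length $y$ on a block gives an orbit of $by$ flags, so $k\mid ry$. Now $(k,r)$ divides $2$, and equality requires $k$ and $\lambda_2$ to be even, which gives $4\mid v-2$.
\end{proof}

We close this section by removing the individual cases that will survive our general estimates.

\begin{lemma}\label{small}
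We have $v\notin\{7,11,12,23,24\}$. If $G$ is almost simple with socle $T$, then $(T,v)$ is not in Table \ref{t1}.
\end{lemma}

\begin{proof}
For the five listed degrees, no $k$ with $3<k<\sqrt v+2$ makes both $\lambda_2$ and $r$ integers. An entry $v_\ell$ in the upper part of the table records a prime $\ell>\sqrt v+2$ which divides $(v-1)(v-2)$ but not $|\Aut(T)|$. Such a prime divides $b$, which is impossible. In the lower part, $(v-1,|\Aut(T)|)$ divides the number in brackets, and Lemma \ref{par}(i) fails.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{ll|ll}
\hline
$T$&$v$&$T$&$v$\\ \hline
$L_2(11),L_2(13)$&$55_{53}$; $91_{89}$&$U_4(3)$&$126_{31},162_{23},280_{139},567_{283},1296_{647}$\\
$L_2(19)$&$57_{11},285_{283}$&$U_5(2)$&$176_{29},297_{37},1408_{67}$\\
$L_2(23),L_2(29)$&$253_{251}$; $203_{101}$&$L_6(2)$&$13888_{1543},55552_{18517}$\\
$L_3(3),L_3(5)$&$144_{71}$; $4000_{1999}$&$U_6(2)$&$1408_{67},20736_{1481}$\\
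$L_3(4)$&$56_{11},120_{59},960_{479}$&$PSp_4(5)$&$4875_{2437}$\\
$L_3(7),L_3(8)$&$26068_{8689}$; $75264_{1031}$&$Sp_6(2)$&$28_{13},36_{17},960_{479}$\\
$U_3(3)$&$36_{17},63_{61}$&$Sp_8(2)$&$120_{59},13056_{373}$\\
$U_3(5)$&$175_{173},750_{107},1750_{53}$&$\Omega_7(3)$&$1080_{83},3159_{1579},28431_{2843}$\\
$U_3(8)$&$96768_{463}$&$\Omega_8^+(2)$&$960_{479},1120_{373},11200_{3733},44800_{1723}$\\
$L_4(3),L_4(4)$&$117_{29},2106_{421}$; $1785_{1783}$&$P\Omega_8^\pm(3)$&$1080_{83},1107_{79},28431_{2843}$\\
$U_4(2)$&$27_{13},36_{17},40_{19},45_{43}$&$\Omega^-_{10}(2)$&$104448_{347}$\\ \hline
$L_4(5)$&$1259375\ [2]$&$\Omega_7(5)$&$5^8\cdot13\cdot31\ [6]$\\
$L_4(9)$&$4184460\ [13]$&$P\Omega_8^+(3)$&$3838185\ [56]$, $57572775\ [14]$\\
$U_4(5)$&$568750\ [3]$&$P\Omega_8^+(5)$&$5^{10}\cdot13^2\cdot31\ [42]$\\
$U_4(7)$&$101178140\ [9]$&$\Omega_{10}^-(2)$&$609280\ [33]$\\
$PSp_4(7)$&$72030\ [1]$&$\Omega^+_{12}(2)$&$302202880\ [33]$\\ \hline
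\end{tabular}
\caption{Excluded degrees}\label{t1}
\end{table}

\section{Proof of Theorem \ref{main}}

From now on $G$ is almost simple with socle $T$, and $H_0=H\cap T$. By \cite{MT}, $H$ is maximal in $G$. If $|H|$ is even, then an involution of $H$ stabilizes a $3$-subset, so $v\le|H|^2/4+1$ and $|H|^3\geq|G|$. When $T$ is of Lie type over $\mathbb F_q$, we write
\[
q=p^f,\qquad d=(2,q-1),\qquad e=f_{p'},\qquad [j]=(q^j-1)/(q-1).
\]

\begin{proposition}\label{spor}
We have $T\ne G_2(q)$. If $T$ is sporadic, then $G$ is flag-transitive.
\end{proposition}

\begin{proof}
Let $T=G_2(q)$. By Theorem \ref{known}, $q>10^5$, $H_0=SL_3^\eps(q).2$ and $v=q^3(q^3+\eps)/2$. After applying a graph automorphism if $p=3$, we may assume that the $(q^3-\eps)(q+\eps)$ transvections of $SL_3^\eps(q)$ are among the $q^6-1$ long root elements of $T$. Such an element fixes at least $v/(q^2-\eps q+1)$ points, so Lemma \ref{fix} gives $k(k-1)(k-2)<9q^6$. By Lemmas \ref{par}(iv) and \ref{div}, $w\le|H|_{p'}<4fq^5$. Lemma \ref{par}(ii) now yields $q^{12}/5<36fq^{11}$. Thus $q<180f$, which is false.

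Let $T$ be sporadic. The three inequalities
\[
v\le4s^3+2s^2+1,\qquad v\le (su)^2+1,\qquad (v-1)(v-2)<8s^4u
\]
remain true when $s$ and $u$ are replaced by $(v-1,|H|)$ and $(v-2,|H|)$. The maximal subgroups with $|H|^2\ge v-1$ are given in \cite{Atlas,Wi}; compare \cite{AB}. Substituting their orders leaves only $v\in\{11,12,22,23,24,100,2025,306936\}$ and the degrees
\[
\begin{gathered}
55_{53},\ 66_{13},\ 77_{19},\ 144_{71},\ 176_{29},\ 253_{251},\ 266_{53},\ 276_{137},\ 280_{139},\ 330_{47},\ 506_{101},\ 616_{307},\\
672_{61},\ 1045_{149},\ 1288_{643},\ 1540_{769},\ 1596_{797},\ 1782_{137},\ 2058_{257},\ 25840_{12919},\ 61776_{353}.
\end{gathered}
\]
The subscripts exclude these degrees as in Lemma \ref{small}, and that lemma also excludes $11$, $12$, $23$ and $24$.

If $v=100$, then $T=J_2$ or $HS$, and the integrality of $\lambda_2$ and $r$ gives $k=4$. Then $7^2\mid b$, a contradiction. If $v=2025$, then $T=McL$ and $k\in\{9,19\}$, so $23\mid b$. If $v=306936$, then $T=Fi_{24}'$ and $k\in\{4,45,85,88,168\}$, so $157\mid b$. In neither case does $b$ divide $|G|$. Finally, if $v=22$, then $T=M_{22}$ is $3$-transitive, and so $G$ is flag-transitive.
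\end{proof}

For the rest of the paper $T$ is classical and not isomorphic to an alternating group. We also assume that $T\not\cong U_4(2)$, because all primitive degrees of that group are in Table \ref{t1}.

\begin{proposition}\label{l2}
If $T=L_2(q)$, then $G$ is flag-transitive.
\end{proposition}

\begin{proof}
Here $q\ge7$ and $q\ne9$. We go through the maximal subgroups \cite[Tables 8.1 and 8.2]{BHR}.

Suppose that $v=q+1$. Any three points are permuted cyclically by an element of $T$, and this element fixes their block. Hence the stabilizer of a block is transitive on it, as required.

Next suppose that $H_0$ is dihedral and $v=q(q+\eps)/2$. By Lemma \ref{par}(iii), $b\ge v\sqrt{v-1}>v(q+1)/3$. So no nonempty $G$-invariant family of $3$-subsets has size at most $v(q+1)/3$.

If $\eps=+$, then $\cP$ consists of the pairs of points of the projective line, and the $v(q-1)/3$ triangles form such a family. Thus $\eps=-$. For $q$ odd, $\cP$ is a class of involutions of $PGL_2(q)$. If $p\ge5$, then $PGL_2(q)$ has $q(q^2-1)/6=v(q+1)/3$ subgroups $S_3$, and both classes of involutions occur in them. This again gives such a family.

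If $p=3$, then an element of order $3$ in $T$ fixes no point, so $k\mid v$ and $(v-1,k(k-1))$ divides $k-1$. Exactly $(q+1)/2$ other points commute with $\alpha$, so $s\le(q+1)/2$. As $v-1=(q+1)(q-2)/2$, we get $k-1\ge q-2$, contrary to $k<\sqrt v+2$.

Now let $p=2$, so that $4\mid v$. Each of the $q+1$ involutions of $H_0$ fixes $q/2$ points. Counting these involutions together with two of their fixed points other than $\alpha$, we see from Lemma \ref{div}(ii) that $w$ divides
\[
(q+1)(q/2-1)(q/2-2)=(v-1)(q/2-2).
\]
Thus $u$ divides $(v-2,q/2-2)$, which divides $4$. Hence $u=1$. So $a\lambda_2$ divides $k(k-1)$, where $a=(v-1,k(k-1))$.

If $f$ is odd, then an element of order $3$ in $T$ fixes exactly one point, so $a\ge k-1$ by Lemma \ref{three}. As $\lambda_2\ge k$, this forces $\lambda_2=k$ and $v=(k-1)^2+1$, contrary to $4\mid v$. If $f$ is even, then such an element fixes no point, so $k\mid v$ and $a\lambda_2\mid2(k-1)$. Hence $a=1$. Then $s=v-1$ divides $2f(q+1)$, which is false for $q\ge16$.

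Suppose that $H_0$ is a subfield subgroup, with $q=q_0^t$ and $t$ prime. Let $L$ be the largest subgroup of $\Aut(T)$ acting on $\cP$, so that $|L_\alpha|=f|PGL_2(q_0)|$. The cyclic subgroups of order $q_0\mp1$ in $PGL_2(q_0)$ are centralized by tori of $L$. They therefore fix at least $(q\mp1)/(q_0\mp1)$ points if $t$ is odd, and at least $(q_0\pm1)/d$ points if $t=2$. Unless $q=25$, Lemma \ref{div}(iii) applies to both of them, and with Lemma \ref{par}(iv) it gives $w\mid2f$. But $v>4f^2+1$, since $v>q^2$ for $t$ odd and $v=q_0(q_0^2+1)/d$ with $q_0\geq4$ for $t=2$. If $q=25$, then $v=65$ and $10$ is a subdegree. So $s\le2$ and $v\le41$, a contradiction.

Finally, let $H_0$ be $A_4$, $S_4$ or $A_5$, so that $|H|$ divides $120$. If $q>11$, then the centralizer in $T$ of an element of prime order in $H_0$ is not contained in $H_0$, so this element fixes a second point. Hence $s$ divides $|H|/\ell$ for every prime divisor $\ell$ of $|H|$, and $s\mid4$. As $s\ge2$, the degree $v$ is odd and at most $289$. Including $q\le11$, we are left with $v\in\{7,11,55,57,91,203,253,285\}$, and Lemma \ref{small} applies.
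\end{proof}

It remains to exclude the classical groups $T$ that are not isomorphic to any $L_2(q)$. Let $V$ be the natural module and $n=\dim V$.

\begin{proposition}\label{parab}
The subgroup $H_0$ is not parabolic.
\end{proposition}

\begin{proof}
Suppose first that $T=L_n(q)$ acts on projective points. A block through three collinear points also contains a noncollinear triple, by Lemma \ref{div}(ii). The pointwise stabilizer of the line is transitive on the points off it. Hence $k\ge v-q+2$, which is impossible.

Let $T=U_3(q)$ and $v=q^3+1$. By Theorem \ref{known}(i) it suffices to show that $G$ is flag-transitive. Three collinear points are permuted cyclically by an element of $SU_2(q)$.

Assume that $3\nmid q+1$, and let $x,y,z$ be independent isotropic vectors. Write $\langle\,,\rangle$ for the hermitian form. Every element of $\mathbb F_{q^2}^*/\mathbb F_q^*$ is a cube, and the norm map is onto. So the vectors can be rescaled to satisfy $\langle x,y\rangle=\langle y,z\rangle=\langle z,x\rangle$. Thus every triple of points is permuted cyclically by an element of $T$, and $G$ is flag-transitive.

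Assume that $3\mid q+1$. Then $T$ has a fixed-point-free element of order $3$. If $G$ is not flag-transitive, then $q$ is odd and $G_B$ has two orbits of odd length on each block $B$, by Lemma \ref{three}. Choose a line containing three points of $B$. The involution of $T$ whose fixed points are the points of this line fixes $B$, so both orbits meet the line. But any three points of $B$ on the line lie in one $G_B$-orbit, a contradiction.

In all other cases $\cP$ carries the lines of the building of $T$, with one family for each node of the Dynkin diagram outside the Levi factor of $H_0$. Let $j$ be the number of these nodes. Then $j=1$, or $j\le3$ and the nodes are permuted by graph automorphisms in $G$. A line has $\sigma+1$ points, where $\sigma\in\{q,q^2,q^3\}$, and $\sigma=q$ if $j>1$. The number of lines of one family through $\alpha$ is prime to $p$. So the number of neighbours of $\alpha$ has $p$-part $(j\sigma)_p$. Note also that $p\mid v-1$, whence $p\nmid u$.

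{\it Case 1: $H_0$ is conjugate to its opposite.} The number of points opposite to $\alpha$ is a power of $p$, so $s$ divides $(j\sigma)_p$.

Suppose that $T$ has rank at least $3$. If $j=1$ and $\sigma=q$, then $v\ge[6]$, or $T=L_4(q)$ and $v=(q^2+1)[3]$ with $q\ge3$. If $\sigma=q^2$ then $v>q^9$, and if $\sigma=q^3$ then $v>q^{15}$. If $j=2$, then $v\ge[5][4]$, or $T=L_4(q)$ and $v=[4][3]$. If $j=3$, then $v>q^{11}$. So Lemma \ref{par}(i) fails, except for $T=L_4(4)$ and $v=1785$, which is in Table \ref{t1}.

Suppose that $T$ has rank $2$, and let $\tau+1$ be the number of lines through $\alpha$. There are $\sigma^2\tau(\tau+1)$ ordered pairs of neighbours of $\alpha$ on different lines, so $u\mid\tau+1$. If $j=2$, then $\tau=1$ and $w\le2q$, whereas $v\ge[2][3]>4q^2+1$.

If $j=1$, we have a generalized quadrangle with $v=(\sigma+1)(\sigma\tau+1)$, and $(\sigma,\tau)$ is one of $(q,q)$, $(q^2,q)$, $(q^2,q^3)$, $(q,q^2)$, $(q^3,q^2)$. As $v-2\equiv-\sigma^2-1\pmod{\tau+1}$, we get $u\le2$ in the first three cases. Lemma \ref{par}(ii) gives $\tau^2<8u$. Hence $\tau\le3$, or $\tau=q^2=4$. This leaves only $U_4(3)$ with $v=280$ and $U_5(2)$ with $v=297$, both of which are in Table \ref{t1}.

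{\it Case 2: $T=L_n(q)$ acts on $i$-spaces, where $2\le i<n/2$.} The point $\alpha$ has $N=q[i][n-i]$ neighbours. Counting pairs on a common line through $\alpha$ gives $w\mid N(q-1)$. If $i=2$, there are $Nq^2$ ordered pairs that form a triangle with $\alpha$ in a projective plane, so $w\mid N$.

A transvection fixes every $i$-space that lies in its axis or contains its centre, and these make up a proportion at least $q^{-i}$ of $\cP$. Therefore $k\le2q^i+1$ and $(v-1)(v-2)<8q^{3i}w$. For $i=2$ this reads $(v-1)(v-2)<8q^7[2][n-2]$ with $v=[n][n-1]/[2]$, which is false for all $n\ge5$. For $i\ge3$ it gives $q^{2i(n-i)}<16q^{n+3i}$, which is also false.

{\it Case 3: $T=P\Omega_{2m}^+(q)$, with $m\ge5$ odd, acts on one family of maximal singular subspaces.} Here $v=\prod_{i=1}^{m-1}(q^i+1)$. Counting collinear pairs gives
\[
w\le q(q-1)[m][m-1]/[2]<\tfrac43q^{2m-2}.
\]
A long root element fixes each subspace that meets a certain singular $2$-space nontrivially. The proportion of these subspaces is
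\[
\frac{q+1}{q^{m-1}+1}-\frac{q}{(q^{m-1}+1)(q^{m-2}+1)}\ge q^{2-m}.
\]
Hence $k\le2q^{m-2}+1$. Lemma \ref{par}(ii) gives $(1+1/q)^2q^{m(m-1)}<\frac{32}3q^{5m-8}$, a contradiction.
\end{proof}

We now apply Aschbacher's theorem \cite{As,KL}. Table \ref{t2} lists the nonparabolic subgroups in the classes $\mathcal C_1,\mathcal C_2,\mathcal C_3,\mathcal C_5,\mathcal C_8$, up to the following identifications.
\begin{itemize}
\item The types $Sp_2(q)\wr S_2$ and $Sp_2(q^2)$ in $PSp_4(q)$ appear in line 12 for $q$ even, by a graph automorphism, and in line 13 with $n=5$ for $q$ odd.
\item The type $Sp_4(q)$ in $L_4^\eps(q)$ appears in line 14 with $n=6$.
\item In $P\Omega_8^+(q)$, triality takes the types $GL_4^\pm(q)$, $Sp_2(q)\otimes Sp_4(q)$ and $2^6.A_8$, and the irreducible subgroups with socle $\Omega_7(q)$, $Sp_6(q)$ or $P\Omega_8^-(q^{1/2})$, to lines 14, 15, 17 or 20.
\end{itemize}
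In the table $a_j=q^j-\eps^j$, $c_j=q_0^j-\eta^j$, and $q=q_0^t$ for subfield types (in line 18, $q_0=q$). We put $o_m(q)=q^{m-1}-1$ for $m$ odd, $o_m(q)=(q^{m/2}-\eta)(q^{m/2-1}+\eta)$ for $O_m^\eta(q)$ with $m\ge4$ even, and $o_2(q)=d(q-\eta)$. In line 15, $t=2$ if the summands are isometric and $t=1$ otherwise, and the last factor of $D_0$ is omitted when $n-i$ is odd. The column $\delta$ gives the degree of $v$ in $q$.

\begin{table}[ht]
\centering\small
\begin{tabular}{rllcll}
\hline
&$T$&Type of $H$&$\dim W$&$D_0$&$\delta$\\ \hline
1&$L_n^\eps$&$GL_i^\eps\times GL^\eps_{n-i}$, $i<n/2$&2&$a_ia_{n-i}/a_1$&$2i(n-i)$\\
2&&$GL_m^\eps\wr S_t$&2&$t(t-1)a_m^2/a_1$&$n(n-m)$\\
3&&$GL^\eps_m(q^t)$; $GL_m(q^2)<U_{2m}$&$t$&$ta_n/a_1$&$n(n-m)$\\
4&&$GL_n^\eta(q_0)$&2&$c_nc_{n-1}/c_1$&$(n^2-1)(1-1/t)$\\
5&&$Sp_n$, $n\ge6$&4&$(q^n-1)(q^{n-2}-1)$&$(n^2-n-2)/2$\\
6&&$O_n$, $q$ odd&2&$o_n(q)$&$(n^2+n-2)/2$\\ \hline
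7&$PSp_n$&$Sp_i\times Sp_{n-i}$, $i<n/2$&4&$(q^i-1)(q^{n-i}-1)$&$i(n-i)$\\
8&&$Sp_m\wr S_t$, $n\ge6$&4&$t(t-1)(q^m-1)^2$&$n(n-m)/2$\\
9&&$Sp_m(q^t)$, $n\ge6$&$2t$&$t(q^n-1)$&$n(n-m)/2$\\
10&&$GL^\eta_{n/2}$, $q$ odd&2&$q^{n/2}-\eta^{n/2}$&$n(n+2)/4$\\
11&&$Sp_n(q_0)$&2&$q_0^n-1$&$n(n+1)(1-1/t)/2$\\
12&&$O_{2m}^\eta$, $q$ even&2&$q^m-\eta$&$n$\\ \hline
13&$P\Omega_n$&$O_1\times O^\eta_{2m}$, $n\ge5$&3&$2(q^m-\eta)$&$n-1$\\
14&&nonsingular point, $n=2m\ge6$&2&$2$&$n-1$\\
15&&$O_i\times O_{n-i}$, $2\le i\le n/2$&3, 4&$t\,o_i(q)(q^{(n-i)/2}\pm1)$&$i(n-i)$\\
16&&$O_m\wr S_t$, $m\ge2$, $t\ge3$&4&$t(t-1)o_m(q)^2$&$n(n-m)/2$\\
17&&$O_1\wr S_n$&4&$8n(n-1)(n-2)(n-3)$&$n(n-1)/2$\\
18&&$GL_m^\eta$, $n=2m\ge10$&4&$c_mc_{m-1}$&$m(m-1)$\\
19&&$O_m(q^t)$, $m\ge3$&$2t$&$t\,o_m(q^t)$&$n(n-m)/2$\\
20&&$O_n(q_0)$&$d+1$&$o_n(q_0)(q_0^{\lfloor n/2\rfloor-1}\pm1)$&$n(n-1)(1-1/t)/2$\\ \hline
\end{tabular}
\caption{Geometric subgroups ($n\ge7$ in lines 15--20)}\label{t2}
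\end{table}

Over the smallest fields we modify the table as follows.
\begin{itemize}
\item For $U_n(2)$, take $\dim W=3$ in lines 1 and 2. Multiply $D_0$ by $a_{n-i-1}$ in line 1. In line 2 multiply it by $a_{m-1}$ if $m\ge2$, and by $3(n-2)$ if $m=1$.
\item For $L_n(2)$ and $t=2$ in line 3, take $\dim W=4$ and multiply $D_0$ by $a_{n-2}$.
\item For $q=2$ in line 12, take $W$ hyperbolic and multiply $D_0$ by $2^{m-1}+\eta$.
\item In line 14, take $W$ anisotropic and $D_0=q^{m-1}\pm1$ if $q\in\{2,5\}$. If $q=3$, take $\dim W=3$ and $D_0=3^{n-2}-1$.
\item For a factor $O_2^-(2)$ in line 15, take $D_0=3o_{n-2}(2)$, with $W$ meeting the second summand in a hyperbolic plane. For $O_2^-(2)$ in line 16, take $\dim W=6$ and multiply $D_0$ by $3(t-2)$.
\item For $GU_m(2)$ in line 18, take $\dim W=6$ and multiply $D_0$ by $c_{m-2}$.
\end{itemize}
Let $D$ be the $p'$-part of $D_0$, multiplied by $3$ if $G$ involves a triality.

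\begin{lemma}\label{eD}
If $H$ is of a type in Table \ref{t2}, then $w$ divides $eD$.
\end{lemma}

\begin{proof}
Identify $\cP$ with the $T$-orbit of the structure on $V$ that $H$ preserves. Let $I$ be the isometry group of $V$, with $I=GL(V)$ in the linear case, and let $J$ be the stabilizer of $\alpha$ in $I/Z(I)$. Let $L=\langle G,J\rangle\le\Aut(T)$. Then $|L_\alpha:J|$ divides $2f$, or $6f$ if there is a triality.

Choose a decomposition $V=W\oplus W'$ compatible with $\alpha$, orthogonal if $V$ carries a form, with $\dim W$ as in the table. When $\alpha$ is a direct sum decomposition, $W$ is divided equally between two summands. The exceptions are line 17, where $W$ meets four summands, the modified cases, and lines 13--15. In lines 13 and 14, $W$ contains the nonsingular point. In line 15, $W$ meets the first summand in a plane, hyperbolic if $i>2$, and it meets the second in a plane or a point according as $n-i$ is even or odd.

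Let $A\le J$ be induced by the isometries that fix $\alpha$, preserve $W'$ and act trivially on $W$. Then $A$ commutes with the isometries of $W$. So it fixes every point of $\cP$ obtained from $\alpha$ by such an isometry. There are at least three of these points. For example, there are $q(q+\eps)$ in line 1, $q(q\pm1)/2$ in lines 12 and 13, and $(q\pm1)/d$ in line 14. The modifications above concern exactly the cases in which the first choice of $W$ gives too few points.

The group $A$ has the same type as $J$, in smaller dimension, and the order formulae show that $|J:A|_{p'}$ divides $D_0$. In lines 12--15 there are two isometry types for $W$ (outside the modified cases), and this statement applies to the greatest common divisor of the two indices. For instance, in line 12 the indices have $p'$-parts $(q^m-\eta)(q^{m-1}\pm1)$.

In every line $p\mid v$, and $4\mid v$ if $p=2$. So $w$ is prime to $p$, and Lemma \ref{div}(iii) gives $w\mid2eD$. The factor $2$ can be removed when $4\mid v$. This covers $p=2$, and line 3 with $t$ odd. In all remaining cases the isometries of $W$ fixing $\alpha$ form a group of even order modulo scalars, and Lemma \ref{div}(iv) removes the factor $2$.
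\end{proof}

\begin{proposition}\label{geom}
The subgroup $H$ is not of a type in Table \ref{t2}.
\end{proposition}

\begin{proof}
By Lemmas \ref{par} and \ref{eD},
\begin{equation}\label{e1}
v\le(eD)^2+1
\end{equation}
and
\begin{equation}\label{e2}
(v-1)(v-2)\le eD\,k(k-1)(k-2).
\end{equation}

We begin with the following cases, in which some element fixes at least $v/\rho$ points.
\[
\begin{array}{lll}
\text{Line}&v&\rho\\ \hline
1\ (i=1,\ n\ge4)&q^{n-1}a_n/a_1&a_n/a_{n-2}\\
7\ (i=2)&q^{n-2}(q^n-1)/(q^2-1)&q^2\\
8\ (m=4,\ t=2)&q^8(q^4+1)(q^4+q^2+1)/2&(q^4+1)/2\\
12,\ 13&q^m(q^m+\eta)/2&q+\frac12\\
14\ (T=P\Omega_{2m}^\eta(3))&3^{m-1}(3^m-\eta)/2&(3^m-\eta)/(3^{m-2}-\eta)\\[1mm]
15\ (O_2^-(2)\text{ in }\Omega^\eta_{2m}(2))&2^{2m-3}(2^m-\eta)(2^{m-1}-\eta)/3&\dfrac{(2^m-\eta)(2^{m-1}-\eta)}{(2^{m-2}-\eta)(2^{m-3}-\eta)}
\end{array}
\]
In lines 1, 7, 8 and 12 the element is a transvection, and $\rho$ comes from comparing the numbers of transvections in $T$ and $H_0$. In line 13 it is the negative of a reflection, which fixes the at least $q^{m-1}(q^m-1)/2$ points of $\cP$ in a hyperplane. In lines 14 and 15 it is a long root element, and we count the subspaces in the perpendicular space of a singular $2$-space.

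With $k<2\rho+2$, inequality (\ref{e2}) leaves only $v=176$ in line 1, $v=28,36,120$ in line 12 (with $q=2$), $v=117,126,1080,1107$ in line 14, and $v=1120$ in line 15. All of these are in Table \ref{t1}.

In four further cases we first replace $D$ by a smaller number.

In line 1 with $n=3$, we have $v-1=(q+\eps)(q^3+q-\eps)$. Both $q^3+q-\eps$ and $v-2$ are prime to $q-\eps$. So we may take $D=q+\eps$.

In line 4 with $(n,t)=(3,2)$, a cyclic subgroup of order $q_0^2+\eta q_0+1$ in $J=PGL_3^\eta(q_0)$ is centralized by a Singer subgroup of $T$. It therefore fixes at least $(q_0^2-\eta q_0+1)/3$ points. Unless $(q_0,\eta)=(2,+)$, Lemma \ref{div}(iii) gives $w\mid 2e(q_0-\eta)(q_0^2-1)$. Taking the greatest common divisor with $eD$, we may take $D=3(q_0^2-1)$.

In line 5 with $n\le8$, the degree $v$ is divisible by $4$ and by every prime divisor of $a_3$. So we may divide $D_0$ by $a_1a_3$. In line 9, $v$ is divisible by $4$ and by every prime divisor of $q^2-1$. So we may divide $D_0$ by $q^2-1$.

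In all the cases not yet excluded, apart from some with $q=2$, the number $\delta$ now exceeds twice the degree of $D$, while $e\le\log_2q$. The only infinite family among the exceptions is line 1 for $U_n(2)$ with $i=2$. There $v=2^{2n-4}a_na_{n-1}/9$ and $D=a_{n-2}a_{n-3}$, so (\ref{e1}) fails. Inserting the orders of $H_0$ from \cite[Chapter 4]{KL}, we find that (\ref{e1}) can hold only for the following pairs $(T,v)$.
\[
\begin{array}{rl}
\text{Line 2:}&(U_3(3),63),\ (U_5(2),1408);\\
\text{Line 3:}&(L_3(3),144),\ (L_3(4),960),\ (L_3(5),4000),\ (L_3(8),75264),\\
&(U_3(8),96768),\ (L_4(3),2106),\ (L_6(2),55552);\\
\text{Line 4:}&(L_3(4),120),\ (L_4(9),4184460);\\
\text{Lines 5, 9, 16:}&(L_6(2),13888),\ (Sp_6(2),960),\ (\Omega_8^+(2),11200);\\
\text{Line 17:}&(\Omega_7(3),28431),\ (P\Omega_8^+(3),3838185);\\
\text{Line 18:}&(\Omega_{10}^-(2),609280),\ (\Omega_{12}^+(2),302202880).
\end{array}
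\]
Each of them is excluded by Lemma \ref{small}.
\end{proof}

\begin{proposition}\label{rest}
No other maximal subgroup $H$ of $G$ is a point stabilizer.
\end{proposition}

\begin{proof}
The remaining subgroups lie in $\mathcal C_4\cup\mathcal C_6\cup\mathcal C_7$, or in the class $\mathcal S$ of almost simple irreducible subgroups, or they arise from a graph automorphism of $Sp_4(2^f)$ or a triality of $P\Omega_8^+(q)$. The last two kinds are listed in \cite[Tables 8.14 and 8.50]{BHR}; see also \cite{Kl}.

First let $H\in\mathcal C_4\cup\mathcal C_6\cup\mathcal C_7$. Or let $T=P\Omega_8^+(q)$, with $H_0$ the normalizer of a torus of type $(q^2+1)^2$, or $H_0$ of type $PGL_3^\pm(q)$, ${}^3D_4(q^{1/3})$ or $[2^9].SL_3(2)$. Then $p\mid v$, and $4\mid v$ if $p=2$, so $v\le(|H|_{p'})^2+1$. This fails for all members of $\mathcal C_4\cup\mathcal C_7$ that have not been identified with a type in Table \ref{t2}. In $\mathcal C_6$ it leaves only
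\[
\begin{gathered}
(U_3(5),1750),\ (L_3(7),26068),\ (U_4(3),567),\ (L_4(5),1259375),\\
(U_4(7),101178140),\ (PSp_4(5),4875),\ (PSp_4(7),72030).
\end{gathered}
\]
Among the other four types it leaves only $[2^9].SL_3(2)$ with $q=3$ and $v=57572775$. Lemma \ref{small} excludes all of these.

Let $w^*$ be the largest divisor of $|H|$ prime to $v$. If $4\mid v$, then $v\le(w^*)^2+1$. We have $4\mid v$ in each of the following cases.
\[
\begin{array}{llll}
T&H_0&v&w^*\text{ is at most}\\ \hline
Sp_4(q)&\text{torus normalizer}&\ge q^4(q^2+1)(q-1)^2/8&e(q+1)^2\\
Sp_4(q)&Sz(q)&q^2(q+1)(q^2-1)&e(q^2+1),\ \text{and }65\text{ if }q=8\\
P\Omega_8^+(q)&G_2(q)&q^6(q^4-1)^2/d^2&e(q^4+q^2+1)\\
P\Omega_8^+(q)&GL_1^\eps(q)\times GL_3^\eps(q)&q^9(q^3+\eps)(q^2+1)^2(q+\eps)^2/2&3e(q^3-\eps)(q-\eps)^3
\end{array}
\]
The inequality fails, except in the last row with $(q,\eps)=(2,-)$. There $v=44800$, which is in Table \ref{t1}.

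We are left with $H\in\mathcal S$. Let $S$ be the socle of $H$. Since $|H|^3\geq|G|$, we can use the classification of large maximal subgroups \cite{AB,YLLC}, together with the tables in \cite{BHR}. Apart from the families treated above, $(T,S)$ is among the pairs in (1)--(4) below.

(1) The pairs in the following list, each followed by the value of $w^*$:
\[
\begin{gathered}
(U_3(11),A_6)\ 45,\quad (L_4(7),U_4(2))\ 81,\quad (U_4(5),A_7)\ 7,\quad (L_5(3),M_{11})\ 5,\\
(U_5(2),L_2(11))\ 55,\quad (U_9(2),J_3)\ 323,\quad (PSp_4(5),A_6)\ 9,\quad (PSp_4(7),A_6\text{ or }A_7)\ 9,\\
(PSp_6(5),J_2)\ 7,\quad (\Omega_7(3),A_9)\ 35,\quad (\Omega_7(7),Sp_6(2))\ 81,\quad (P\Omega_8^+(5),A_{10})\ 7,\\
(P\Omega_8^+(7),\Omega_8^+(2))\ {\le}\,729,\quad (\Omega_9(3),A_{10})\ 175,\quad (P\Omega_{10}^+(3),A_{12})\ 175,\quad (\Omega_{10}^-(2),M_{12})\ 11.
\end{gathered}
\]
We include here $S=A_c$ with $13\le c\le24$, acting on the fully deleted permutation module over $\mathbb F_2$. For these groups $12\mid v$, so $w^*$ divides the $\{2,3\}'$-part of $c!$. In every case $4\mid v$ and $v>(w^*)^2+1$, a contradiction.

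(2) The pairs
\[
\begin{gathered}
(L_3(4),A_6),\ (U_3(3),L_2(7)),\ (U_3(5),L_2(7)\text{ or }A_6),\ (U_4(3),L_3(4)\text{ or }A_7),\\
(U_4(5),U_4(2)),\ (U_6(2),U_4(3)\text{ or }M_{22}),\ (Sp_8(2),A_{10}),\ (\Omega_7(3)\text{ or }\Omega_7(5),Sp_6(2)),\\
(\Omega_8^+(2),A_9),\ (P\Omega_8^+(3)\text{ or }P\Omega_8^+(5),\Omega_8^+(2)),\ (\Omega_{10}^-(2),A_{12}).
\end{gathered}
\]
All their degrees are in Table \ref{t1}.

(3) $S=G_2(q)'$, and $T=\Omega_7(q)$ or $Sp_6(q)$. The spin module identifies $\cP$ with an orbit of $P\Omega_8^+(q)$ on nonsingular points, and it embeds $G$ in $P\Gamma O_8^+(q)$. Lemma \ref{div} allows arbitrary overgroups of $G$, so the proof of Lemma \ref{eD} applies as in line 14. For $q\ne3$ it contradicts (\ref{e1}). For $q=3$ we have $v=1080$, which is in Table \ref{t1}.

(4) $(T,S)=(U_3(5),A_7)$. Then $\cP$ is the vertex set of the Hoffman--Singleton graph, which has $175$ edges, valency $7$ and girth $5$. Hence $s=7$, and so $7\mid k(k-1)$. Since $k-2$ divides $48$ and $k<\sqrt{50}+2$, we get $k=8$ and $b=350$. Each block thus contains $175\cdot8/350=4$ edges.

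Let $B$ be the block through a path with three vertices. The pointwise stabilizer of this path in $T$ is $A_5$, and it fixes $B$. It fixes the ends of the four edges in $B$, which are at least four points, so it fixes $B$ pointwise. But by Lemma \ref{div}(ii), $B$ contains three neighbours of some vertex, and their pointwise stabilizer in $T$ is $A_4$. This contradiction finishes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
By Theorem \ref{known}(ii), (iii) and Propositions \ref{spor}--\ref{parab}, \ref{geom} and \ref{rest}, either $(\D,T)$ is as in (d) or $G$ is flag-transitive. In the latter case Theorem \ref{known}(i) gives (a), (b) or (c). In all four cases $T$ is $2$-transitive on points.\hfill$\Box$

\end{document}
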